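\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}

\title{Two short constructions of maximum weight spectrum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear code of dimension $k$ over $\F_q$ has at most $\frac{q^k-1}{q-1}$ different non-zero weights. Alderson and Neri proved that this number is attained for every $q$ and $k$, as conjectured by Shi, Zhu, Sol\'e and Cohen. We prove their theorem in a few lines from the definitions: a tie between two independent codewords is broken by writing every codeword twice and appending one coordinate. A second argument, a half-page induction, gives explicit codes of length $kq^k$ with the maximum number of weights. This is within a factor $2k$ of the least possible length. The best earlier general bound that we know of has order $q^{2k-2}$.
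\end{abstract}

\section{Introduction}

The number of different weights of a linear code is one of the four fundamental parameters of Delsarte \cite{Del}. Shi, Zhu, Sol\'e and Cohen \cite{SZSC} asked how large it can be when the field $\F_q$ and the dimension $k$ are fixed and the length is free. It never exceeds $\theta=\frac{q^k-1}{q-1}$. They attained this value for $q=2$ and for $k=2$, and conjectured that it can always be attained.

Alderson and Neri \cite{AN} proved the conjecture, and named the extremal codes maximum weight spectrum (MWS) codes. Their first proof gives the points of $PG(k-1,q)$ the multiplicities $1,2,4,\ldots$ and compares the sums over hyperplanes, which yields length $2^\theta-1$. With considerably more work they obtained an algebraic proof, and codes of length less than $q^{(k^2+k-4)/2}$ for $k\ge3$. Meneghetti \cite{Men} found a proof by induction on the dimension.

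Later proofs reduced the length. Cohen and Tolhuizen \cite{CT} reached $O_q(q^{4k})$ by averaging. Alderson \cite{Ald} reached about $q^{3k-4}/2$ by assigning multiplicities to hyperplanes. Recently Li, Li and Luo \cite{LLL} reached $\binom{\theta-1}{2}+q^{k-1}$, of order $q^{2k-2}$, by means of a labelling lemma for hypergraphs.

This note gives two independent proofs, neither of which uses any of these results. Section~2 fixes the notation. Section~3 contains the simpler proof, a single extremal step, and explains its relation to the arguments of \cite{AN} and \cite{Men}. Section~4 replaces the constructions of short codes by one recursion, which gives length $kq^k$. In Section~5 we compare this length with the known bounds and answer a question from \cite{CT}. Section~6 states what remains open.

\section{Preliminaries}

\subsection{Linear codes}

Throughout, $q$ is a prime power and $k$ is a positive integer. An $[n,k]_q$ \emph{code} is a subspace $\C\subseteq\F_q^n$ of dimension $k$. As in \cite{AN}, we require codes to be \emph{non-degenerate}: no coordinate vanishes on all of $\C$. The \emph{weight} $w(c)$ of a vector $c$ is the number of its non-zero entries, and $w(\C)$ is the set of weights of the non-zero words of $\C$. Concatenation of vectors is written $(a\mid b)$.

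\subsection{Maximum weight spectrum codes}

An $[n,k]_q$ code has $\theta=\frac{q^k-1}{q-1}$ subspaces of dimension one, and the non-zero words in each of them share one weight. So $|w(\C)|\le\theta$.

\begin{definition}
An $[n,k]_q$ code $\C$ is \emph{MWS} if $|w(\C)|=\theta$, that is, if any two linearly independent codewords have different weights.
\end{definition}

\section{An extremal construction of MWS codes}

\begin{theorem}[Alderson and Neri]\label{thm:main}
MWS codes of dimension $k$ over $\F_q$ exist for all $q$ and all $k\ge1$.
\end{theorem}

\begin{proof}
Among all codes of dimension $k$ over $\F_q$, choose $\C$ with the most weights. Suppose that two linearly independent words $a,b\in\C$ have the same weight. Take a linear form $f\colon\C\to\F_q$ with $f(a)=0$ and $f(b)=1$, and consider the $k$-dimensional code
\[
\C_f=\{(c\mid c\mid f(c)) : c\in\C\}.
\]
A word of weight $s$ becomes a word of weight $2s$ or $2s+1$. So words of different weights keep different weights, and the tie between $a$ and $b$ is broken. Thus $\C_f$ has more weights than $\C$, a contradiction.
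\end{proof}

Counting the steps recovers the exact length stated in \cite[Theorem 3.4]{AN}.

\begin{corollary}
There is a $[2^\theta-1,k]_q$ MWS code for all $q$ and all $k\ge1$.
\end{corollary}

\begin{proof}
Start from $\F_q^k$, and repeat its first coordinate until the length is $2^k-1$. The words with non-zero first entry already have $k$ different weights. Now replace $\C$ by $\C_f$ a total of $\theta-k$ times. Choose $f$ as above if $\C$ is not yet MWS, and take any $f\ne0$ otherwise. Each step changes the length from $2^j-1$ to $2^{j+1}-1$. No step lowers the number of weights, and each step raises it unless it is already $\theta$.
\end{proof}

\begin{remark}
The closest earlier argument is that of Meneghetti \cite[Lemma 2]{Men}. For $q\ge3$ he breaks ties in a \emph{coset} of a code, by tripling the code and changing one entry of the coset representative. A second lemma and an induction on $k$ then produce MWS codes. Breaking ties in the code itself removes the coset, the case distinctions, the induction on $k$ and the restriction on $q$.

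When our step is iterated, the appended coordinates acquire the multiplicities $1,2,4,\ldots$. The resulting codes are therefore relatives of those in \cite[Section 3]{AN} and \cite[Section 3]{CT}, and of the binary codes in \cite{SZSC}. The saving is in the argument, which needs no projective systems, no enumeration of points and no sums over hyperplanes. It uses only that a linear form can be prescribed on two independent vectors.
\end{remark}

\section{An inductive construction of MWS codes}

In this section a code is described by the list $L=(f_1,\ldots,f_n)$ of its coordinates. These are non-zero linear forms in $X_1,\ldots,X_k$, and repetitions are allowed. If $X_1,\ldots,X_k$ all occur in $L$, then the words $(f_1(x),\ldots,f_n(x))$ with $x\in\F_q^k$ form an $[n,k]_q$ code. The word of $x$ has weight $n-z(x)$, where $z(x)$ is the number of entries of $L$ that vanish at $x$.

Fix a bijection $d\colon\F_q\to\{0,1,\ldots,q-1\}$ with $d(0)=q-1$. The first $q$ odd numbers add up to $q^2$, so
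\begin{equation}\label{eq:odd}
\sum_{a\in\F_q}(2d(a)+1)=q^2 .
\end{equation}
Let $L_1$ consist of $q$ copies of $X_1$. To obtain $L_{k+1}$ from $L_k$, put $T=X_{k+1}$ and apply the following rules.
\begin{enumerate}
\item For each $i\le k$, remove $q^i$ copies of $X_i$. In their place put $(2d(a)+1)q^{i-1}$ copies of $X_i-aT$ for every $a\in\F_q$.
\item Replace each remaining entry $f$ of $L_k$ by the $q$ forms $f-aT$, $a\in\F_q$.
\item Append $q^{k+1}$ copies of $T$.
\end{enumerate}

\begin{theorem}\label{thm:short}
For all $q$ and all $k\ge1$, the list $L_k$ defines a $[kq^k,k]_q$ MWS code.
\end{theorem}

\begin{proof}
Write $z_k$ for the function $z$ of $L_k$. We show by induction that
\begin{enumerate}
\item[(a)] $L_k$ has $kq^k$ entries, and each $X_i$ occurs at least $q^i$ times (so rule 1 can be applied);
\item[(b)] $z_k(x)>(k-2)q^{k-1}$ for all $x\neq0$;
\item[(c)] $z_k(x)\ne z_k(y)$ whenever $x$ and $y$ are linearly independent.
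\end{enumerate}
All three hold for $k=1$. Assume them for $k$. By \eqref{eq:odd}, setting $T=0$ in the forms produced by rules 1 and 2 gives exactly $q$ copies of $L_k$. So $L_{k+1}$ has $(k+1)q^{k+1}$ entries. Rule 1 with $a=0$ supplies $(2q-1)q^{i-1}\ge q^i$ copies of $X_i$, and rule 3 supplies those of $T$. This proves (a).

Every non-zero vector of $\F_q^{k+1}$ is either $(x,0)$ with $x\ne0$, or a multiple of exactly one vector $(x,1)$. For the first kind, the previous paragraph and (b) give
\begin{equation}\label{eq:zero}
z_{k+1}(x,0)=q\,z_k(x)+q^{k+1}>(k+q-2)q^k .
\end{equation}
At $(x,1)$, a form $f-aT$ vanishes exactly when $a=f(x)$. So each of the $kq^k-\sum_{i=1}^k q^i$ entries treated by rule 2 contributes one zero, and
\begin{equation}\label{eq:one}
\begin{aligned}
z_{k+1}(x,1)&=kq^k-\sum_{i=1}^k q^i+\sum_{i=1}^k(2d(x_i)+1)q^{i-1}\\
&=(k-1)q^k+1+2\sum_{i=1}^k d(x_i)q^{i-1}.
\end{aligned}
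\end{equation}
The values \eqref{eq:zero} and \eqref{eq:one} all exceed $(k-1)q^k$, which proves (b).

By induction, \eqref{eq:zero} takes different values at independent vectors. The last sum in \eqref{eq:one} is the integer with base-$q$ digits $d(x_i)$, so the values \eqref{eq:one} are pairwise different and less than $(k+1)q^k$. If $q\ge3$, they are therefore smaller than all the values \eqref{eq:zero}. If $q=2$, they are odd, while the values \eqref{eq:zero} are even. This proves (c).
\end{proof}

\begin{remark}
Raising the dimension by adjoining a coset with $q^k$ different weights is the scheme of \cite[Proposition 4.1]{AN} and \cite[Lemma 1]{Men}. Recording base-$q$ digits on $k$ concurrent lines, as rule 1 does, is the idea of \cite[Theorem 5.8]{AN}. Rule 2 is the familiar recursion for simplex and first-order Reed--Muller codes.

The new point is the way these are combined. Rule 2 makes the old code contribute a constant on the new coset, so the digits need not be scaled to outweigh it. Rule 1 takes its coordinates from the old code, so it does not disturb the old weights.
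\end{remark}

\begin{example}\label{ex}
Let $q=3$, with $d(1)=0$, $d(2)=1$ and $d(0)=2$. The list $L_2$ consists of $X_1-X_2$, $X_1-2X_2$, $X_1$ and $X_2$, with multiplicities $1,3,5,9$. These four numbers are also the values of $z_2$ on non-zero vectors. For $L_3$, formula \eqref{eq:zero} gives $30,36,42,54$, and formula \eqref{eq:one} gives $10,12,\ldots,26$. We obtain an $[81,3]_3$ code with the $13$ weights
\[
27,\ 39,\ 45,\ 51,\ 55,\ 57,\ 59,\ 61,\ 63,\ 65,\ 67,\ 69,\ 71 .
\]
\end{example}

\section{Length of MWS codes}

Let $n(k,q)$ be the least length of an MWS code of dimension $k$ over $\F_q$. For comparison with Theorem~\ref{thm:short}, we recall the lower bound of Alderson and Neri, together with their proof.

\begin{lemma}[{\cite[Lemma 5.1]{AN}}]\label{lem:lower}
If $k\ge2$, then $n(k,q)\ge q\theta/2$.
\end{lemma}

\begin{proof}
Pick one non-zero word from each one-dimensional subspace of an $[n,k]_q$ MWS code. These $\theta$ words have different numbers of zeros, hence at least $\theta(\theta-1)/2$ zeros in all. Each coordinate vanishes on exactly $\frac{q^{k-1}-1}{q-1}=\frac{\theta-1}{q}$ of them. So $n(\theta-1)/q\ge\theta(\theta-1)/2$.
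\end{proof}

\begin{corollary}\label{cor:order}
For all $q$ and all $k\ge2$,
\[
\tfrac12\,q^k<n(k,q)\le kq^k .
\]
In particular, $n(k,q)$ has order $q^k$ when $k$ is fixed and $q$ grows. When $q$ is fixed,
\[
\lim_{k\to\infty}\frac1k\log_q n(k,q)=1 .
\]
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:short} with Lemma~\ref{lem:lower} and the inequality $\theta>q^{k-1}$.
\end{proof}

Cohen and Tolhuizen \cite[Section 5]{CT} asked whether this limit exists. They had shown that the lower and upper limits lie between $1$ and $4$.

\begin{remark}
The bound $n(k,q)<q^{(k^2+k-4)/2}$ for $k\ge3$, proved in \cite[Corollary 5.9]{AN}, also follows. It is immediate from Theorem~\ref{thm:short} when $k<q^{(k^2-k-4)/2}$, which holds unless $k=3$ and $q\le3$. For $q=k=3$, delete one copy of $X_3$ in Example~\ref{ex}. The nine largest weights drop by one, so this leaves an MWS code of length $80<3^4$. For $q=2$ and $k=3$, take $X_1,X_2,X_3$ with multiplicities $1,2,4$, as in \cite{SZSC}.

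For $k\ge3$, the bound $\binom{\theta-1}{2}+q^{k-1}$ of \cite[Theorem 1.5]{LLL} exceeds $q^{2k-2}/2$. So Theorem~\ref{thm:short} improves it whenever $q^{k-2}\ge2k$. Our codes are not the shortest in every case: it is known that $n(k,2)=2^k-1$, $n(2,q)=\binom{q+1}{2}$ and $n(3,3)\le32$ \cite{AN,SZSC}.
\end{remark}

\section{Conclusions and open questions}

The existence of MWS codes follows from one tie-breaking step, and an explicit recursion produces such codes within a factor $2k$ of the least possible length. It remains to decide whether the factor $k$ in Corollary~\ref{cor:order} is needed. For $q=2$ it is not. Is $n(k,q)/q^k$ bounded as $k$ grows, for each fixed $q\ge3$? We do not know the answer even for $q=3$.

\end{document}
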